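\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{topsep=0.2em,itemsep=0em,parsep=0em,label=$(\alph*)$}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
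\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sur}{Surj}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{Theorem}[proposition]{Theorem}
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{TheoremN}{Theorem}
\newtheorem*{corollaryN}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Kerner bijections are highly transitive]{Kerner bijections are highly transitive on the regular components of wild hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60, 16G70}

\begin{abstract}
Tilting theory provides bijections, discovered by Kerner, between the sets of regular Auslander-Reiten components of any two connected wild hereditary algebras over an algebraically closed field. We prove that every bijection between two finite sets of regular components extends to a Kerner bijection. Thus no non-constant invariant of regular components is preserved by these bijections, and every regular component can be carried to the component of a simple module. The proof evaluates the functor of Crawley-Boevey and Kerner by means of representations whose structure maps are all injective or all surjective, and then argues by induction on the dimension of an endomorphism algebra.
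\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ and call a connected finite-dimensional hereditary $k$-algebra of wild representation type a \emph{wild algebra}. The regular components of the Auslander-Reiten quiver of a wild algebra $A$ all have the shape $\ZZ A_\infty$ \cite{Ri1}. The set $\cR(A)$ of these components has been studied in two ways.

The first way is to tell components apart by invariants. Examples are Kerner's quasi-rank $\rk(\cC)$ \cite{Ke3} and, for the Kronecker algebra $\cK_r$ with $r\geq 3$ arrows, Worch's width $\cW(\cC)$ \cite{Wo}. Bissinger \cite{Bi1} proved that $0\leq\rk(\cC)+\cW(\cC)\leq 3$ and that each width is attained by $|k|$ components. Later results on these invariants can be found in \cite{Bi2,Li}.

The second way is to compare different algebras. Kerner \cite{Ke2} found that tilting modules induce bijections between sets of regular components, and that any two sets $\cR(A)$ and $\cR(B)$ are joined by a chain of such bijections. Crawley-Boevey and Kerner \cite{CK} realized the basic step by a functor $F$. We call the composites \emph{Kerner bijections}; the precise definition is in Section \ref{SubCK}. They can be used to transfer results on quasi-ranks from one algebra to another, see \cite{KL} and \cite[6.2]{Bi1}.

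In this sense there is only one set of regular components, and one would like to know which properties of a component survive the passage between algebras. At one extreme the bijections could be essentially unique. At the other, every component could be carried to every other one. (We recall these alternatives being discussed under the names \emph{unicity} and \emph{ergodicity}, but cannot give an exact reference. For background see \cite{Ke4} and \cite{Ri2}.) We show that the second alternative holds, even for finitely many components at a time.

\begin{TheoremN}
Let $A$ and $B$ be wild algebras. Let $\cC_1,\ldots,\cC_n\in\cR(A)$ be pairwise distinct and let $\cD_1,\ldots,\cD_n\in\cR(B)$ be pairwise distinct. Then there is a Kerner bijection $\kappa\colon\cR(A)\to\cR(B)$ with $\kappa(\cC_j)=\cD_j$ for all $j$.
\end{TheoremN}

The functor $F$ is defined by a limit, so the first task is to evaluate it. In Section \ref{SecF} we do this for a class of modules that we call clean, and we show that $F$ respects filtrations with factors $L_0,\tau L_1,\ldots,\tau^wL_w$ for clean \emph{layers} $L_i$. In Section \ref{SecInj} we adapt the test modules of \cite{Wo} and the classes $\Inj$ and $\Sur$ of \cite{Bi1} to quivers without leaves. They show that contracting an arrow or eliminating a vertex often gives a Kerner bijection whose effect on the layers is the obvious one.

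These operations are most flexible for representations which are \emph{framed} by a source and a sink at which they vanish. In Section \ref{SecFrame} we prove that two framed representations with the same endomorphism algebra can be transformed into each other. In Section \ref{SecModel} we move finitely many arbitrary components to components containing modules with framed layers. In Section \ref{SecMain} we use the morphisms annihilated by $F$ to shrink the endomorphism algebra of the layers until only simple modules remain.

We mention two consequences here. The first one says that the category $\reg A$ of regular modules looks the same from each of its components.

\begin{corollaryN}
Let $\cC\in\cR(A)$ and $\cD\in\cR(B)$. After factoring out finitely many $\tau$-orbits on each side, there is an equivalence between $\reg A$ and $\reg B$ which takes $\cC$ to $\cD$.
\end{corollaryN}

\begin{corollaryN}
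A function on $\cR(A)$ which is invariant under all Kerner bijections $\cR(A)\to\cR(A)$ is constant.
\end{corollaryN}

\section{Preliminaries}

\subsection{Notation and standard facts}

Modules are finite-dimensional and quivers are finite. For an acyclic quiver $Q$ we identify $\modd kQ$ with $\rep(Q)$, and we write $S_a$, $P_a$, $I_a$ for the simple, the indecomposable projective and the indecomposable injective representation at a vertex $a$. We put $\Ext:=\Ext^1$ and denote the $k$-dual by $(-)^\ast$. In phrases such as ``no preprojective summand'' the zero summand is ignored. A \emph{stone} is an indecomposable module without self-extensions.

Let $A$ be a wild algebra. The following facts can be found in the survey \cite{Ke4}.
\begin{enumerate}[label=(R\arabic*)]
\item The category $\reg A$ is closed under extensions. There are no non-zero maps from regular to preprojective modules, or from preinjective to regular modules. The translation $\tau$ is an autoequivalence of $\reg A$, and $\tau^{\pm1}$ preserve short exact sequences with regular terms.
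\item There are natural isomorphisms $\Ext(M,N)\cong\Hom(N,\tau M)^\ast\cong\Hom(\tau^{-1}N,M)^\ast$.
\item If $M,N\neq0$ are regular, then $\Hom(M,\tau^mN)\neq0$ \cite{Ba} and $\Hom(\tau^mM,N)=0$ \cite{Ke1} for $m\gg0$.
\item If $X$ is a quasi-simple regular stone, then $\Hom(\tau^iX,X)=0$ for all $i\geq1$ \cite{Ke3}.
\end{enumerate}
We use (R1) and (R2) without comment.

\subsection{The functor of Crawley-Boevey and Kerner}\label{SubCK}

Let $H$ be a wild algebra and $X$ a quasi-simple regular stone with Auslander-Reiten sequence $0\to\tau X\to Z\to X\to0$. By \cite{GL,St}, the category
\[X^\perp:=\{M\in\modd H\mid\Hom(X,M)=0=\Ext(X,M)\}\]
can be identified with $\modd C$ for a wild algebra $C$. Let $\cT$ be the torsion class of all $M$ with $\Ext(X,M)=0$, and let $\tau_\cT M$ be the largest submodule of $\tau M$ that lies in $\cT$.

\begin{Theorem}[\cite{CK}, see also \cite{Ke2,Ke4,Ri2}]\label{ThmCK}
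The module $Z$ is a quasi-simple regular $C$-module. There is a full and dense $k$-linear functor $F\colon\reg C\to\reg H$ with the following properties.
\begin{enumerate}
\item For $M\in\reg C$ we have $FM\cong\tau^{-m}\tau_\cT^{2m}\tau_C^{-m}M$ for $m\gg0$, and $F\tau_CM\cong\tau FM$.
\item $F$ annihilates exactly the morphisms which factor through a module in $\cZ:=\add\{\tau_C^iZ\mid i\in\ZZ\}$.
\item There is a bijection $\cR(C)\to\cR(H)$ which sends the component of any indecomposable regular $M\notin\cZ$ to the component of $FM$.
\end{enumerate}
\end{Theorem}

\begin{Definition}
A \emph{Kerner bijection} is a finite composite of bijections of the following kinds and of their inverses:
\begin{enumerate}
\item the bijections of Theorem \ref{ThmCK}$(c)$,
\item the bijections induced by reflection functors at sinks,
\item the bijections induced by $k$-linear equivalences of module categories.
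\end{enumerate}
\end{Definition}

All three kinds come from tilting modules. The third is already implicit in the first, because the identification of $X^\perp$ with $\modd C$ involves a choice. Any two wild algebras are joined by at least one Kerner bijection \cite{Ke2,CK}; see also \cite{Ri2}.

\section{Computing the functor $F$}\label{SecF}

We keep the notation of Section \ref{SubCK}. The word ``regular'' without a prefix refers to $H$.

\subsection{Clean modules}

The inclusion of $X^\perp$ into $\modd H$ has a left adjoint $\ell$ and a right adjoint $\rho$, and $\ell X=0=\rho\tau X$. If $\Hom(X,Y)=0$, respectively $\Hom(Y,\tau X)=0$, the adjoints are given by the universal extensions
\[0\to Y\to\ell Y\to X^e\to0,\qquad\text{respectively}\qquad 0\to(\tau X)^e\to\rho Y\to Y\to0;\]
see \cite{GL}. Comparing (R2) for $H$ and for $C$ gives $\tau_C^{-1}\cong\ell\tau^{-1}$ and $\tau_C\cong\rho\tau$ on $X^\perp$. The filtrations that result from these formulas were studied in \cite{KT}.

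\begin{Lemma}\label{LemTau}
\leavevmode
\begin{enumerate}
\item If $0\to Y'\to Y\to X^e\to0$ is exact, $Y'$ is regular and $\Hom(Y',X)=0$, then $\tau_\cT Y\cong\tau Y'$.
\item Let $M\in X^\perp$ and let $0\to(\tau X)^d\to M\to Y_0\to0$ be exact, where $Y_0$ is regular and $\Hom(\tau^iX,Y_0)=0$ for all $i\geq1$. Put $Y_m:=\tau_C^{-m}M$ for $m\geq1$. Then $\tau_\cT^mY_m\cong Y_0$ and $\Hom(\tau^iX,Y_m)=0$ for all $i\geq1$, $m\geq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ Apply $\tau$ and note that $\tau Y'\in\cT$ and $\Hom(\cT,\tau X)=0$.

$(b)$ Since $\ell\tau^{-1}$ is right exact and annihilates $\tau X$, we have $Y_{m+1}\cong\ell\tau^{-1}Y_m$ for all $m\geq0$. Suppose that $Y_m$ is regular and $\Hom(\tau^iX,Y_m)=0$ for $i\geq1$. Then there is an exact sequence
\[0\to\tau^{-1}Y_m\to Y_{m+1}\to X^e\to0,\]
and $Y_{m+1}$ has the same two properties by (R4). As $Y_m\in\cT$, we have $\Hom(\tau^{-1}Y_m,X)=0$. Hence $\tau_\cT Y_{m+1}\cong Y_m$ by $(a)$.
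\end{proof}

\begin{Definition}
A regular module $N$ is \emph{clean} for $X$ if $\Hom(\tau^iX,N)=0=\Hom(\tau^iN,X)$ for all $i\geq0$.
\end{Definition}

\begin{proposition}\label{PropClean}
Let $N$ be clean and $M:=\ell N$. Then $M$ is $C$-regular, $FM\cong N$, and
\[\Hom(Z,\tau_C^mM)=0\ \text{ for }m\leq0,\qquad\Hom(\tau_C^mM,Z)=0\ \text{ for }m\geq1.\]
\end{proposition}

\begin{proof}
We may assume that $N$ is indecomposable. In the sequence $0\to N\to M\to X^e\to0$, the module $N$ is the intersection of the kernels of all maps $M\to X$. Since $X$ is not a summand of $M$, it follows that $M$ is indecomposable.

By (R4), Lemma \ref{LemTau}$(b)$ applies with $Y_0=M$. For $m\geq0$ it shows that $\tau_\cT^m\tau_C^{-m}M\cong M$ and that $\tau_C^{-m}M$ receives no non-zero map from $\tau X$. It receives none from $X$ either, hence none from $Z$.

Put $N_0:=N$ and $N_m:=\tau_C^mM$ for $m\geq1$. The functor $\rho\tau$ is left exact and annihilates $X$, so $N_{m+1}\cong\rho\tau N_m$ for $m\geq0$. By induction and (R4) we obtain exact sequences
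\[0\to(\tau X)^{e_m}\to N_{m+1}\to\tau N_m\to0,\]
where each $N_m$ is non-zero and regular with $\Hom(\tau^iN_m,X)=0$ for $i\geq0$. For $m\geq1$ we also have $\Hom(N_m,\tau X)=0$, and thus $\Hom(N_m,Z)=0$.

We have seen that $\tau_C^mM\neq0$ for all $m\in\ZZ$, so $M$ is $C$-regular. Lemma \ref{LemTau}$(a)$ gives $\tau_\cT^mM\cong\tau^mN$ for $m\geq1$. Therefore $FM\cong N$.
\end{proof}

\subsection{Exact sequences and layers}

An exact sequence $0\to U\xrightarrow{f}M\xrightarrow{g}V\to0$ in $\reg C$ is called \emph{$\cZ$-exact} if every map from a module in $\cZ$ to $V$ factors through $g$. By Auslander's defect formula \cite[IV.4]{ARS}, this holds if and only if every map from $U$ to a module in $\cZ$ factors through $f$.

\begin{Lemma}\label{LemExact}
The functor $F$ sends $\cZ$-exact sequences to exact sequences.
\end{Lemma}

\begin{proof}
Let $h\colon Y\to M$ be a map in $\reg C$ with $F(gh)=0$. Then $gh=gh'$ for a map $h'$ which factors through $\cZ$, so $Fh=F(h-h')$ factors through $Ff$. Since $F$ is full and dense, every map from a regular module to $\ker Fg$ factors through $Ff$. Write $\ker Fg=K\oplus P$ with $K$ regular and $P$ preprojective. Then $Ff$ is a split epimorphism onto $K$.

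Assume that $\ker Ff\neq0$. Its inclusion into $FU$ is a split monomorphism, which we may write as $Fj$ for some $j\colon U'\to U$. Thus $fj=qp$ for maps $p\colon U'\to Z'$ and $q\colon Z'\to M$ with $Z'\in\cZ$. Consider the Auslander-Reiten sequences
\[0\to\tau_C^{m+1}Z\to E_m\xrightarrow{\pi}\tau_C^mZ\to0.\]
Since $E_0$ has quasi-length two, $FE_m\cong\tau^mFE_0\neq0$. For $m\gg0$ the module $\tau_C^mZ$ is not a summand of $Z'$, and (R3) provides $h\colon U\to E_m$ with $F(hj)\neq0$. By $\cZ$-exactness, $\pi h=h_1f$ for some $h_1$. The map $h_1q$ is not a split epimorphism, so $h_1q=\pi h_2$ for some $h_2\colon Z'\to E_m$. Now $\pi(hj-h_2p)=0$, so $hj-h_2p$ factors through $\tau_C^{m+1}Z$. This gives $F(hj)=0$, a contradiction.

Hence $Ff$ is injective and $\ker Fg/\im Ff$ is preprojective. By the dual argument, $Fg$ is surjective and $\ker Fg/\im Ff$ is preinjective. So this quotient is zero.
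\end{proof}

\begin{Definition}
Let $A$ be a wild algebra.
\begin{enumerate}
\item A module $M$ has \emph{layers} $(L_0,\ldots,L_w)$, where $L_i\in\reg A$, if there is a chain $M=M_0\supseteq M_1\supseteq\cdots\supseteq M_{w+1}=0$ with $M_i/M_{i+1}\cong\tau^iL_i$.
\item A \emph{marked} module is a module $L$ with a decomposition $L=L^1\oplus\cdots\oplus L^p$. If $L$ is regular and $\mathbf j=(j_0,\ldots,j_w)$ is a sequence of indices, then $\cR(L,\mathbf j)$ is the set of components which contain a module with layers $(L^{j_0},\ldots,L^{j_w})$.
\item Let $L$ and $L'$ be marked regular modules with $p$ summands, possibly over different wild algebras. We write $L\approx L'$ if some Kerner bijection maps $\cR(L,\mathbf j)$ onto $\cR(L',\mathbf j)$ for all $\mathbf j$.
\end{enumerate}
\end{Definition}

Clearly $\approx$ is an equivalence relation. All our constructions are additive, and markings are carried along in the evident way. Reflection functors and equivalences of module categories are exact on regular modules and commute with $\tau$, so they preserve the $\approx$-class.

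\begin{proposition}\label{PropLayers}
If $N$ is marked and clean for $X$, then $N\approx\ell N$, where $\ell N$ is viewed as a $C$-module.
\end{proposition}

\begin{proof}
Let $M$ be a $C$-module with layers $(\ell N^{j_0},\ldots,\ell N^{j_w})$. By Proposition \ref{PropClean}, every map $\tau_C^iZ\to M$ has its image in $M_{i+1}$, and every map $M\to\tau_C^iZ$ vanishes on $M_{i+1}$. (Here $M_i=M$ for $i<0$ and $M_i=0$ for $i>w$.) Hence $M$ has no summand in $\cZ$, and $M$ is indecomposable if and only if $FM$ is. It therefore suffices to show that the modules $FM$ are exactly the modules with layers $(N^{j_0},\ldots,N^{j_w})$.

We use induction on $w$. The case $w=0$ is Proposition \ref{PropClean}. Let $V:=\ell N^{j_0}$ and let $U$ have layers $(0,\ell N^{j_1},\ldots,\ell N^{j_w})$. Then $\Hom(\tau_C^iZ,V)=0$ for $i\geq0$, and $\Ext(\tau_C^iZ,U)\cong\Hom(U,\tau_C^{i+1}Z)^\ast=0$ for $i<0$. So all extensions of $V^a$ by $U^b$ are $\cZ$-exact. By Lemma \ref{LemExact}, $F$ induces a linear map
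\[\Ext_C(V,U)\to\Ext_H(FV,FU).\]
It is injective: if $Fg$ splits, then $1_V-gh$ factors through $\cZ$ for some $h$, hence through $g$, and so $g$ splits. Since $F$ is full,
\[\dim_k\Ext_H(FV,FU)=\dim_k\Hom(FU,F\tau_CV)\leq\dim_k\Hom(U,\tau_CV)=\dim_k\Ext_C(V,U).\]
Thus the map is bijective, which completes the induction step.
\end{proof}

\section{Inj and Surj for quivers without leaves}\label{SecInj}

\subsection{Central representations}

We call a connected acyclic quiver \emph{ample} if every vertex meets at least two arrows and some vertex meets at least three. Ample quivers are wild. In this section $Q$ is ample. As in \cite{Bi1}, $\Inj$ and $\Sur$ denote the classes of representations in which all arrows act injectively, respectively surjectively.

\begin{Definition}
Let $M$ be a representation of a quiver.
\begin{enumerate}
\item A vertex $a$ is a \emph{top vertex} of $M$ if $S_a$ is a factor module of $M$, and a \emph{socle vertex} if $S_a$ is a submodule of $M$.
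\item An arrow $\beta\colon b\to c$ is \emph{redundant} for $M$ if $\im M(\beta)$ lies in the sum of the images of the other arrows ending in $c$.
\end{enumerate}
\end{Definition}

The top vertices of a representation in $\Sur$ are sources, and the socle vertices of a representation in $\Inj$ are sinks.

For an arrow $\alpha\colon a\to b$ let $X_\alpha$ be the cokernel of the corresponding map $P_b\to P_a$. For $\cK_r$ these are among the test modules of \cite{Wo}. The paths that start in $a$ and do not begin with $\alpha$ form a basis of $X_\alpha$. Every proper submodule of $X_\alpha$ is projective, and
\[\Hom(X_\alpha,M)\cong\ker M(\alpha),\qquad\Ext(X_\alpha,M)\cong\coker M(\alpha).\]

\begin{Lemma}\label{LemSurj}
\leavevmode
\begin{enumerate}
\item Assume that $M\in\Sur$, or that each top vertex of $M$ is the start of two paths whose first arrows are different and whose last arrows are redundant. Then $M$ has no preprojective summand and $\tau^iM\in\Sur$ for all $i\geq1$.
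\item Assume that $M\in\Inj$, or that each socle vertex of $M$ is the end of two arrows acting as zero. Then $M$ has no preinjective summand and $\tau^{-i}M\in\Inj$ for all $i\geq1$.
\item Each $X_\alpha$ is regular and quasi-simple. The same holds for $S_v$ if $v$ is neither a sink nor a source.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that $X_\alpha\notin\Sur$ for $\alpha\colon a\to b$. In $X_\alpha$, the images of different arrows are spanned by disjoint sets of non-trivial paths. If $X_\alpha\in\Sur$, then $a$ is a source and every other vertex of the support is the end of exactly one arrow. Take an arrow $\beta\neq\alpha$ starting in $a$ and extend it to a path ending in a sink. This sink meets only one arrow, a contradiction.

$(a)$ Surjectivity and redundancy pass to factor modules, and the last arrow of a basis path of $X_\alpha$ is not redundant for $X_\alpha$. So under either hypothesis no $X_\alpha$ is a factor module of $M$. Every non-simple $P_a$ has such a factor module, and both hypotheses exclude simple projective summands. Hence $M$ has no projective summand. A non-zero map $M\to X_\alpha$ would therefore be surjective. Consequently
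\[\coker(\tau M)(\alpha)\cong\Ext(X_\alpha,\tau M)\cong\Hom(M,X_\alpha)^\ast=0\]
for all $\alpha$, that is, $\tau M\in\Sur$. By iteration, each $\tau^iM$ with $i\geq1$ lies in $\Sur$ and has no projective summand.

$(b)$ Arrows acting as zero are redundant, so this follows from $(a)$ by duality.

$(c)$ Injective modules lie in $\Sur$, and by $(a)$ so do all preinjective modules. Dually, preprojective modules lie in $\Inj$. The modules in question are indecomposable and lie in neither class, so they are regular. They have no proper non-zero regular submodule, so they are quasi-simple.
\end{proof}

\begin{Definition}
A representation $M$ of $Q$ is \emph{central} if it is regular, $\tau M\in\Sur$ and $\tau^{-1}M\in\Inj$. It is \emph{padded} if each top vertex is the start of two arrows acting as zero and each socle vertex is the end of two arrows acting as zero.
\end{Definition}

By Lemma \ref{LemSurj}, padded representations are central.

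\subsection{Elementary operations}

To \emph{eliminate} a vertex $v$ means to delete it and to introduce an arrow $a\to b$ for each path $a\to v\to b$, acting as that path did. To \emph{contract} an arrow which acts bijectively means to delete it and to identify its end points by means of this bijection.

\begin{proposition}\label{PropMoves}
Let $M$ be a marked central representation of $Q$. The following operations preserve its $\approx$-class.
\begin{enumerate}
\item Eliminating a vertex $v$ which is not a sink, a source, a top vertex or a socle vertex.
\item Contracting an arrow $\alpha\colon a\to b$ which acts bijectively and is the only path from $a$ to $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $X:=S_v$. For $i\geq0$, the vertex $v$ is not a top vertex of $\tau^iM$ and not a socle vertex of $\tau^{-i}M$. So $M$ is clean for $X$. The category $X^\perp$ consists of the $Y$ for which $Y_v\to\bigoplus_{v\to b}Y_b$ is bijective, and elimination of $v$ identifies it with the category of representations of the new quiver. Since $\ell M/M\in\add S_v$, this identifies $\ell M$ with the result of eliminating $v$ from $M$. Now apply Proposition \ref{PropLayers}.

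$(b)$ The module $X:=X_\alpha$ vanishes at $b$, so it is a stone. The category $X^\perp$ consists of the representations in which $\alpha$ acts bijectively, and $\ell M=M$. For $i\geq0$ we have $\Hom(\tau^iX,M)\cong\ker(\tau^{-i}M)(\alpha)=0$ and $\Hom(\tau^iM,X)^\ast\cong\coker(\tau^{i+1}M)(\alpha)=0$. Again Proposition \ref{PropLayers} applies.
\end{proof}

\begin{Lemma}\label{LemSlide}
Let $M$ be marked and padded, and let $\gamma\colon c\to d$ be an arrow. Let $\pi_i\colon a_i\to c$, $1\leq i\leq q$, be distinct arrows whose images span $M_c$, where $q\geq1$. Assume that two further arrows ending in $c$ act as zero. Then the $\approx$-class of $M$ does not change if $\gamma$ is replaced by $q$ arrows $a_i\to d$ acting as $M(\gamma)M(\pi_i)$. The dual statement holds as well.
\end{Lemma}

\begin{proof}
Add a vertex $c'$ with the space $M_c$ and an arrow $c'\to c$ acting as the identity. Let the $\pi_i$ end in $c'$ and let $\gamma$ start in $c'$. The new quiver is ample. The new representation is padded, because $c'$ is neither a top nor a socle vertex and $c$ is not a top vertex. Contraction of $c'\to c$ returns $M$, and elimination of $c'$ gives the representation described.
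\end{proof}

\section{Framed representations}\label{SecFrame}

\subsection{Independence of the framing}

Now let $Q$ be any acyclic quiver, not necessarily connected, and let $M\in\rep(Q)$ be marked.

\begin{Definition}
A \emph{framing} of $M$ is a quiver $\widehat Q$ obtained from $Q$ by adding two vertices $s,t$, together with $l$ arrows $s\to t$ and, for each vertex $a$ of $Q$, with $m_a$ arrows $s\to a$ and $n_a$ arrows $a\to t$. We require that
\begin{enumerate}
\item $l\geq3$ and $\max\{m_a,n_a\}\geq3$ for all $a$,
\item $n_a\geq3$ for each top vertex $a$, and $m_a\geq3$ for each socle vertex $a$.
\end{enumerate}
The framing is \emph{full} if $m_a,n_a\geq3$ for all $a$.
\end{Definition}

The quiver $\widehat Q$ is ample. The extension of $M$ by zero is a padded representation of $\widehat Q$, which we call a \emph{framed copy} of $M$.

\begin{Lemma}\label{LemPivot}
Let $\beta\colon b\to t$ and $\delta\colon s\to d$ be distinct arrows of $\widehat Q$. Adding an arrow $b\to d$ which acts as zero preserves the $\approx$-class of the framed copy, provided that no oriented cycle arises.
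\end{Lemma}

\begin{proof}
Choose a third arrow $\pi\colon s\to t$. Replace $\pi,\beta,\delta$ by the arrows
\[s\to s'\to t'\to t,\qquad b\to t',\qquad s'\to d,\]
where $s'$ and $t'$ are new vertices carrying the zero space. Eliminating first $s'$ and then $t'$ restores $\widehat Q$. Alternatively we can contract $s'\to t'$, since there is no path from $d$ to $b$, and then eliminate the resulting vertex. This gives the four arrows $s\to t$, $b\to t$, $s\to d$ and $b\to d$. All quivers involved are ample and all representations are padded, so Proposition \ref{PropMoves} applies.
\end{proof}

\begin{proposition}\label{PropFraming}
All framed copies of $M$ lie in the same $\approx$-class.
\end{proposition}

\begin{proof}
It suffices to show that each of the numbers $l,n_a,m_a$ can be raised by one. For $l$, and for $n_a$ if $n_a\geq1$, this is Lemma \ref{LemPivot} with $d=t$.

Let $n_a=0$. Then $m_a\geq3$ and $a$ is not a top vertex. By induction along $Q$, we may assume the claim for the numbers $n_b$ of all proper predecessors $b$ of $a$, in every framing. Add an arrow $\gamma\colon a\to t$. Apply Lemma \ref{LemSlide}, taking for the $\pi_i$ the arrows of $Q$ that end in $a$ and one arrow $s\to a$. This removes $\gamma$ again and raises only $l$ and numbers $n_b$ for predecessors $b$. So the claim holds for $n_a$. The numbers $m_a$ are treated dually.
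\end{proof}

For marked representations $M,M'$ of acyclic quivers we write $M\sim M'$ if their framed copies lie in the same $\approx$-class.

\begin{Lemma}\label{LemOps}
The following operations preserve the $\sim$-class, provided that the resulting quiver is acyclic.
\begin{enumerate}
\item Adding an arrow $a\to b$ which acts as a linear combination, possibly zero, of the arrows $a\to b$ already present.
\item Contracting an arrow which acts bijectively.
\item Eliminating a vertex which is neither a top nor a socle vertex.
\item Replacing an arrow $\gamma\colon c\to d$ by the composites $\gamma\pi_1,\ldots,\gamma\pi_q$, where $q\geq1$ and the $\pi_i$ are distinct arrows whose images span the space at $c$; and the dual operation.
\item Reflecting at a sink which is not a top vertex, or at a source which is not a socle vertex.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(a)$ to $(d)$ take a full framing. In $(a)$, add a zero arrow by Lemma \ref{LemPivot} and apply an automorphism of the path algebra. Parts $(b)$, $(c)$ and $(d)$ follow from Proposition \ref{PropMoves} and Lemma \ref{LemSlide}. In each case the resulting quiver is a full framing.

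For $(e)$, let $v$ be the sink. Take the framing with $n_v=0$ in which all other numbers equal $3$. Let the three arrows $s\to v$ start in $t$ instead. This does not change the $\approx$-class, by Lemma \ref{LemSlide} applied three times with $c=t$ and $\pi_1\colon s\to t$. Now reflect at $v$. We obtain a framed copy of the reflected representation, with $m_v=0$ and $n_v=3$. The case of a source is dual.
\end{proof}

\subsection{Reduction to the endomorphism algebra}

Fix a finite-dimensional algebra $E\neq0$ and orthogonal idempotents $e_1,\ldots,e_p$, possibly zero, with sum $1$. An \emph{$E$-diagram} $D$ is a representation in $\modd E$ of a quiver which may have oriented cycles. It is marked by the summands $e_jD$. We call $D$ \emph{tight} if the natural map from $E$ to the endomorphism algebra of the underlying $k$-linear representation is bijective.

Let $D^\sharp$ be the acyclic diagram in which each arrow $\alpha\colon a\to b$ is replaced by the zigzag
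\[D_a\xleftarrow{\ 1\ }D_a\xrightarrow{D(\alpha)}D_b\]
with a new middle vertex. If $D$ is acyclic, then $D\sim D^\sharp$ by Lemma \ref{LemOps}$(b)$. So we may extend $\sim$ to all diagrams by letting $D\sim D'$ mean $D^\sharp\sim D'^\sharp$.

A map $D_a\to D_b$ is \emph{available} if it is a linear combination of the arrows $a\to b$ and, in case $a=b$, of the identity.

\begin{Lemma}\label{LemDiagram}
The following operations preserve the $\sim$-class of an $E$-diagram $D$.
\begin{enumerate}
\item Adding an available map as a new arrow.
\item Adding an $E$-linear map $\gamma\colon D_c\to D_d$ as a new arrow, if there is a non-empty set of arrows $\pi_i$ whose images span $D_c$ and for which all $\gamma D(\pi_i)$ are available; and the dual operation.
\item Adding the kernel of a matrix $\phi\colon\bigoplus_{i=1}^qD_{a_i}\to\bigoplus_jD_{b_j}$ of available maps, $q\geq1$, as a new vertex, together with its $q$ maps to the $D_{a_i}$; and the dual operation for cokernels.
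\end{enumerate}
\end{Lemma}

\begin{proof}
We first explain why oriented cycles cause no harm. Let $\Pi$ be an acyclic quiver with a morphism to the quiver of $D$ which is injective on arrows, and pull $D$ back to $\Pi$. Remove from $D^\sharp$ the zigzags belonging to the arrows of $\Pi$. Add $\Pi$ itself, and join each vertex of $\Pi$ to its image by a zigzag $\cdot\leftarrow\cdot\to\cdot$ of identities. The result is acyclic. It is equivalent to $D^\sharp$ by Lemma \ref{LemOps}$(b)$: replace the arrows of $\Pi$ by zigzags, and then contract both arrows of each joining zigzag. No arrow leaves $\Pi$, so we may apply Lemma \ref{LemOps} inside $\Pi$ as long as $\Pi$ stays acyclic, and afterwards contract in the same way. In other words, we may treat the end points of the arrows involved in an operation as distinct.

$(a)$ An identity loop at $a$ contributes to $D^\sharp$ a new source with two identity arrows to $a$. It can be added or removed by Lemma \ref{LemOps}$(a),(b)$. The general case now follows from Lemma \ref{LemOps}$(a)$, with $\Pi$ consisting of two vertices and the arrows $a\to b$.

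$(b)$ In the enlarged diagram replace $\gamma$ by the composites, using Lemma \ref{LemOps}$(d)$, and remove these by $(a)$.

$(c)$ Add the entries of $\phi$ as new arrows. They form a complete bipartite quiver $\Pi$. By Lemma \ref{LemOps}$(c)$ we may replace them by arrows $a_i\to v\to b_j$, where the new vertex $v$ carries $\im\phi$. By Lemma \ref{LemOps}$(d)$ we may then replace the arrows $v\to b_j$ by the entries of $\phi$. Now $v$ is a sink and not a top vertex, and reflection at $v$ produces $\ker\phi$. Finally remove the entries by $(a)$.
\end{proof}

The proof of the next result is modelled on Nori's description of the abelian category generated by a diagram of vector spaces, see \cite[Chapter 7]{HM}.

\begin{Theorem}\label{ThmTight}
Any two tight $E$-diagrams lie in the same $\sim$-class.
\end{Theorem}

\begin{proof}
Let $D$ be tight. We transform it into the diagram with one vertex, carrying $E$, whose loops are a fixed basis of $\End_E(E)$. Choose a $k$-basis $B_a$ of each $D_a$. By tightness, $E$ is the kernel of
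\[\phi\colon\bigoplus_a\End_k(D_a)\to\bigoplus_{\alpha\colon a\to b}\Hom_k(D_a,D_b),\qquad(f_a)_a\mapsto(D(\alpha)f_a-f_bD(\alpha))_\alpha.\]
Evaluation on $B_a$ identifies $\Hom_k(D_a,D_b)$ with the $E$-module $D_b^{|B_a|}$, and $\phi$ becomes a matrix of available maps. By Lemma \ref{LemDiagram}$(c)$ we may add a vertex $\omega$ carrying $E$, with the arrows
\[E\to D_a,\quad f\mapsto fx\qquad(x\in B_a).\]
If $D_a=0$, we add one zero arrow $\omega\to a$. For each $a$, the arrows $\omega\to a$ span $\Hom_E(E,D_a)$ and their images span $D_a$. The kernels of all arrows starting in $\omega$ have zero intersection.

By the dual of Lemma \ref{LemDiagram}$(b)$ we may add the desired loops at $\omega$. By Lemma \ref{LemDiagram}$(b)$ we may remove all original arrows of $D$. Each original vertex $a$ now meets only the arrows from $\omega$, and these exhibit $D_a$ as the cokernel of a matrix over $\End_E(E)$. So it can be removed by the dual of Lemma \ref{LemDiagram}$(c)$.
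\end{proof}

\section{Existence of framed layers}\label{SecModel}

\begin{Definition}
Let $A$ be a wild algebra and $\cC_1,\ldots,\cC_n\in\cR(A)$. A \emph{model} for these components is a marked representation $L=\bigoplus_{j=1}^n\bigoplus_{i=0}^wL_i^j$ of an acyclic quiver with the following property. There are a framing $\widehat Q$ of $L$ and a Kerner bijection $\kappa\colon\cR(A)\to\cR(k\widehat Q)$ such that each $\kappa(\cC_j)$ contains a module with layers $(L_0^j,\ldots,L_w^j)$.
\end{Definition}

If $L$ is a model and $L\sim L'$, then $L'$ is a model. We show in this section that models always exist.

\subsection{A quiver with three vertices}

Let $\Delta$ be the wild quiver $1\xrightarrow{\epsilon}2\rightrightarrows3$, and regard Kronecker modules as representations supported on $\{2,3\}$. Let $\Sigma_d$ be the space of forms of degree $d$ in $x$ and $y$. The indecomposable preprojective Kronecker modules are $P(d):=(\Sigma_d\rightrightarrows\Sigma_{d+1})$, $d\geq-1$, where the arrows multiply by $x$ and $y$. Let $R_\lambda$, $\lambda\in\mathbb P^1$, be the indecomposable Kronecker modules of dimension vector $(1,1)$. They have self-extensions, so they are regular over $\Delta$.

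For $N\in\rep(\Delta)$ let $Y(N)$ be the restriction to $\{2,3\}$, and let $\overline Y(N)$ be the quotient of $Y(N)$ by the submodule generated by the image of $\epsilon$. For a Kronecker module $G$ we have
\[\Hom(G,N)=\Hom(G,Y(N)),\quad\Ext(G,N)=\Ext(G,Y(N)),\quad\Hom(N,G)=\Hom(\overline Y(N),G).\]
Applied to $Y(N)$ and $\overline Y(N)$, the word ``preprojective'' refers to the Kronecker quiver.

We use the stones $P(r)$ with $r\geq3$, an example which goes back to Unger \cite{Un}. The category $P(r)^\perp\subseteq\rep(\Delta)$ consists of the $N$ with $Y(N)\cong W\otimes P(r-1)$ for a vector space $W$. Put $V:=N_1$. A basis $f_1,\ldots,f_r$ of $\Sigma_{r-1}$ identifies $P(r)^\perp$ with $\modd\cK_r$ through the formula
\[\epsilon(v)=\sum_{i=1}^r\gamma_i(v)\otimes f_i,\qquad\gamma_i\colon V\to W.\]
For a preprojective or preinjective stone, the Euler form of the perpendicular category is that of $\Delta$ with one vertex deleted, so it is semidefinite. Hence $P(r)$ is regular over $\Delta$. It is quasi-simple, as is every regular stone over a wild algebra with three simple modules \cite{Ho}.

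Let $\cG$ be the class of regular $N$ such that $\overline Y(N)$ has no preprojective summand. Equivalently, $\Hom(N,P(r))=0$ for all $r\geq3$. Let $\cF$ be the class of regular $N$ such that $Y(N)$ is preprojective.

\begin{Lemma}\label{LemHeart}
\leavevmode
\begin{enumerate}
\item Every regular component of $k\Delta$ contains a module with layers in $\cG\cap\cF$.
\item Each $L\in\cG\cap\cF$ is clean for $P(r)$ if $r\gg0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A regular $N$ lies in $\tau\cG$ if and only if $\Ext(P(r),N)=0$ for all $r\geq3$, that is, if and only if $Y(N)$ has no preprojective summand. In particular $\tau\cG\subseteq\cG$. Note also that $\Hom(P(3),N)=0$ forces $Y(N)$ to be a direct sum of modules $P(d)$ with $d<3$.

For regular $N$ define $N'\subseteq N$ as follows: $Y(N')$ is the sum of the non-preprojective indecomposable summands of $Y(N)$, and $N'_1$ is its preimage under $\epsilon$. We claim that $N'$ and $N/N'$ are regular. A preprojective summand $P$ of $N'$ satisfies $\Hom(P(3),P)=0$. So $Y(P)=0$, and $P\in\add S_1$ is injective, hence zero. A preinjective summand $I$ of $N/N'$ satisfies $\Ext(P(r),I)=0$ for $r\geq3$. So $Y(I)=0$, and $I=0$ because $\epsilon$ is injective on $N/N'$. This proves the claim. Thus $N'\in\tau\cG$ and $N/N'\in\cF$.

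$(a)$ By (R3) the component contains a module $N^0$ with $\Hom(N^0,R_\lambda)=0$ for some $\lambda$, and then $N^0\in\cG$. Put $N^{i+1}:=\tau^{-1}((N^i)')\in\cG$ and $L_i:=N^i/(N^i)'\in\cG\cap\cF$. The module $N^i$ embeds into $\tau^{-i}N^0$. By (R3) we get $\Hom(P(3),N^w)=0$ for some $w$, and so $(N^w)'=0$. Hence $N^0$ has layers $(L_0,\ldots,L_w)$.

$(b)$ Let $i\geq0$. Since $\tau^iL\in\cG$, we have $\Hom(\tau^iL,P(r))=0$ for all $r\geq3$. The module $G:=\tau^i((\tau^{-i}L)')$ lies in $\tau\cG$ and embeds into $L\in\cF$. So $Y(G)=0$, and $G=0$ because $G$ is regular. Hence $\tau^{-i}L\in\cF$, and $\Hom(P(r),\tau^{-i}L)=0$ for all $r$ beyond some bound $r_i$. By (R3) we can take $r_i=3$ for almost all $i$.
\end{proof}

\begin{Lemma}\label{LemGeneric}
Let $L\in\cG\cap\cF$ and $r\gg0$. For a general basis of $\Sigma_{r-1}$, every arrow $\gamma_i\colon V\to W$ of the $\cK_r$-module $\ell L\in P(r)^\perp$ is injective and redundant.
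\end{Lemma}

\begin{proof}
We have $L\subseteq\ell L$ and $V=L_1$. Write $Y(L)$ as a direct sum of modules $P(d)$ with $d\leq d_0$, where $d_0\geq0$, and let $r>2d_0$. Write $r-1=a+b$ with $a,b\geq d_0$, and let $\xi\in\Sigma_{r-1}^\ast$ be the coefficient of $x^ay^b$.

Let $0\neq v\in V$. Since $L$ is regular, $\epsilon(v)$ has a non-zero component $h\in\Sigma_d$ in some summand $P(d)$. There is a monomial $u$ of degree $r-1-d$ with $\xi(uh)\neq0$. Projection to $P(d)$ followed by multiplication by $u$ is a map $Y(L)\to P(r-1)$. As $\Ext(P(r),P(r-1))=0$, it extends to a map $\varphi\otimes1$ on $W\otimes P(r-1)$, with $\varphi\in W^\ast$. Then $(\varphi\otimes\xi)(\epsilon(v))\neq0$. So $(1\otimes\xi)\epsilon\colon V\to W$ is injective. This is an open condition on $\xi$. Hence all $\gamma_i$ are injective for a general basis.

Since $L\in\cG$, we have $\Hom(L,R_\lambda)\neq0$ for only finitely many $\lambda$. For a general basis, no $f_i$ vanishes at one of these points. Suppose that $\gamma_i$ is not redundant. Choose $\varphi\in W^\ast$ with $\varphi\gamma_i\neq0$ and $\varphi\gamma_j=0$ for $j\neq i$. Then $(\varphi\gamma_i,\varphi\otimes1)$ is a morphism from $\ell L$ to the representation $N$ with $N_1=k$, $Y(N)=P(r-1)$ and $\epsilon(1)=f_i$. The submodule of $N$ generated by $N_1$ is isomorphic to $P_1$. The quotient $N/P_1$ is filtered by modules $R_\lambda$ with $f_i(\lambda)=0$, so $\Hom(L,N/P_1)=0$. Thus $L$ maps non-trivially to the projective module $P_1$, a contradiction.
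\end{proof}

\subsection{Creating a framing}

\begin{proposition}\label{PropModel}
Any finitely many regular components of a wild algebra have a model.
\end{proposition}

\begin{proof}
After applying a Kerner bijection we may assume that the algebra is $k\Delta$. Choose in each component a module with layers in $\cG\cap\cF$, and let $L$ be the marked direct sum of all layers. We have to show that the $\approx$-class of $L$ contains a framed copy of some representation. By Lemmas \ref{LemHeart} and \ref{LemGeneric} and Proposition \ref{PropLayers}, this class contains a regular $\cK_r$-module $M$ with $r\geq30$ whose arrows $\gamma_1,\ldots,\gamma_r\colon V\to W$ are injective and redundant.

Consider two representations $M'$ and $M''$ of quivers with vertices $b_1,b_2,v,z$. Both have the space $W$ at $z$, the space $V$ at the other vertices, and identity arrows $b_1\to v\leftarrow b_2$. Their remaining arrows are as follows.
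\[
\begin{array}{c|ccc}
 & b_1\to z & b_2\to z & v\to z\\ \hline
M' & \gamma_1 & \gamma_2 & \gamma_3,\gamma_4,\ldots,\gamma_r\\
M'' & \gamma_1,\gamma_4,\ldots,\gamma_r & \gamma_2,\gamma_4,\ldots,\gamma_r & \gamma_3
\end{array}
\]
The quivers are ample. Both representations lie in $\Inj$, their top vertices are $b_1$ and $b_2$, and all arrows ending in $z$ are redundant. So they are central by Lemma \ref{LemSurj}. For the same reason they remain central when $b_1\to v$ is contracted.

Contracting both identity arrows turns $M'$ into $M$. Eliminating $v$ from $M'$ and from $M''$ gives the same representation. Contracting both identity arrows turns $M''$ into a $\cK_{2r-3}$-module in which $\gamma_4,\ldots,\gamma_r$ occur twice. By Proposition \ref{PropMoves} and a change of basis among the arrows, we may therefore add $r-3\geq27$ zero arrows to $M$ without leaving its $\approx$-class.

Call the two vertices $v$ and $z$. Replace $27$ zero arrows by three arrows $v\to s$, three arrows $s\to t$ and three arrows $t\to z$, where $s$ and $t$ carry the zero space. The result is padded, and elimination of $s$ and $t$ undoes this step. By Lemma \ref{LemSlide} we may replace each arrow $t\to z$ by an arrow $s\to z$, and by its dual each arrow $v\to s$ by an arrow $v\to t$. This is a framing with $l=n_v=m_z=3$ and $m_v=n_z=0$, because $v$ is not a socle vertex and $z$ is not a top vertex.
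\end{proof}

\section{The main theorem}\label{SecMain}

\subsection{Splitting a vertex}

Let $Q$ be an acyclic quiver with a full framing $\widehat Q$, and let $u$ be a vertex of $Q$. Add to $\widehat Q$ a vertex $o$ and two arrows $u\to o\leftarrow t$, and let $C$ be the path algebra of this ample quiver. Every $L\in\rep(Q)$ is padded as a $C$-module. Contraction of $t\to o$ shows that it lies in the $\approx$-class of its framed copies. Since $s$ is the only source, Lemma \ref{LemSurj}$(a)$ gives
\begin{equation}\label{EqSim}
\Hom(\tau_C^iL,\tilde L)=0\qquad\text{for all }L,\tilde L\in\rep(Q)\text{ and }i\geq1.
\end{equation}

Now split $u$ into two vertices joined by an arrow $u'\to u''$. The arrows ending in $u$ are attached to $u'$, and those starting in $u$ are attached to $u''$. Let $H$ be the path algebra of the resulting ample quiver, and let $X:=S_{u'}$. Then $\tau X=\ker(I_{u''}\to I_{u'})=S_{u''}$. Contraction of $u'\to u''$ identifies $X^\perp$ with $\modd C$, and $Z$ with $S_u$. We use the notation of Section \ref{SecF} for these data.

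An \emph{enlargement} of $L\in\rep(Q)$ is a $C$-module $L'$ with an exact sequence
\[0\to L\to L'\to(\tau_C^{-1}Z)^c\to0,\qquad c\geq0.\]

\begin{Lemma}\label{LemRefilter}
Let $M$ be a $C$-module with layers $(L_0',L_1,\ldots,L_w)$, where $L_0,\ldots,L_w\in\rep(Q)$ and $L'_0$ is an enlargement of $L_0$. Then $FM$ has layers $(FL_0',FL_1',\ldots,FL_w')$ for suitable enlargements $L_i'$ of $L_i$, $i\geq1$.
\end{Lemma}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. There is an exact sequence $0\to\tau_CU\to M\to L_0'\to0$ in which $U$ has layers $(L_1,\ldots,L_w)$. A basis of $\Hom(Z,L_0')$ defines a map $Z^c\to L_0'$. We obtain exact sequences
\[0\to\tau_CU'\to M\oplus Z^c\to L_0'\to0\qquad\text{and}\qquad0\to U\to U'\to(\tau_C^{-1}Z)^c\to0.\]
The second shows that $U'$ has layers $(L_1',L_2,\ldots,L_w)$ for an enlargement $L_1'$ of $L_1$.

The first sequence is $\cZ$-exact. Indeed, a map $\tau_C^iZ\to L_0'$ is zero for $i>0$ by \eqref{EqSim}. For $i=0$ it factors through $Z^c$. For $i<0$ it factors through $M$, since $\Ext(\tau_C^iZ,\tau_CU)\cong\Hom(U,\tau_C^iZ)^\ast=0$ by \eqref{EqSim}. Lemma \ref{LemExact} yields an exact sequence $0\to\tau FU'\to FM\to FL_0'\to0$, and the induction hypothesis applies to $U'$.
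\end{proof}

\begin{Lemma}\label{LemValue}
Let $L'$ be an enlargement of $L\in\rep(Q)$. Then $FL'$ vanishes at $s$, $t$ and $o$, and $u''$ is not a socle vertex of $FL'$.
\end{Lemma}

\begin{proof}
View $L$ as an $H$-module, and let $K$ be the sum of its submodules isomorphic to $\tau X=S_{u''}$. The module $\overline L:=L/K$ has the two stated properties. We show that $FL'$ is isomorphic to a submodule of $\overline L$.

By Lemma \ref{LemSurj}$(c)$, every $H$-module that vanishes at $s$ and $o$ is regular. Each socle vertex of $\overline L$ receives three arrows from $s$, so $\tau^{-i}\overline L\in\Inj$ and $\Hom(\tau^iX,\overline L)=0$ for $i\geq1$. Next, $\tau_C^{-1}Z\cong\ell\tau^{-1}Z\cong\ell\tau^{-1}X$, so there is an exact sequence
\[0\to\tau^{-1}X\to\tau_C^{-1}Z\to X^e\to0.\]
Hence $Y:=L'/K$ is regular, and $\Hom(\tau^iX,Y)=0$ for $i\geq1$ by (R4). Lemma \ref{LemTau}$(b)$ gives $FL'\cong\tau^{-m}\tau_\cT^mY$ for $m\gg0$.

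For an $H$-module $G$, let $G^\circ$ be the submodule obtained by replacing $G_{u'}$ by the sum of the images of the arrows ending in $u'$. It is the unique submodule with $G/G^\circ\in\add X$ and $\Hom(G^\circ,X)=0$, and $G\mapsto G^\circ$ preserves epimorphisms. Since $\Hom(\tau^{-1}X,X)\cong\Ext(X,X)^\ast=0$, we have $(\tau_C^{-1}Z)^\circ\cong\tau^{-1}X$. With $N:=Y^\circ\cap\overline L$ we get an exact sequence of regular modules
\[0\to N\to Y^\circ\to(\tau^{-1}X)^c\to0.\]
For $i\geq1$ we have $\tau^{-i}X\in\Inj$ by Lemma \ref{LemSurj}$(b)$. As $N$ vanishes at the only sink $o$, it follows that $\Hom(\tau^iN,X)=0$. Now Lemma \ref{LemTau}$(a)$ gives first $\tau_\cT Y\cong\tau Y^\circ$, which is an extension of $X^c$ by $\tau N$, and then $\tau_\cT^mY\cong\tau^mN$ for $m\geq2$. Thus $FL'\cong N$.
\end{proof}

\begin{Lemma}\label{LemReframe}
Let $N$ be a marked $H$-module which vanishes at $s$, $t$ and $o$, and assume that $u''$ is not a socle vertex. Then the $\approx$-class of $N$ contains a framed copy of a representation whose endomorphism algebra is $\End(N)$.
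\end{Lemma}

\begin{proof}
Reflect at $o$. In the resulting representation $\tilde N$, the source $o$ carries the space $N_{u''}$ and the arrow $o\to u''$ acts as the identity. So $u''$ is neither a top nor a socle vertex of $\tilde N$. Each socle vertex of $\tilde N$ receives three arrows from $s$, and two arrows now end in $u''$. By Lemma \ref{LemSurj}$(b)$, both $\tau^{-i}\tilde N$ and $\tau^{-i}S_{u''}$ lie in $\Inj$ for $i\geq1$. Since $\tilde N$ and $S_{u''}$ vanish at the only sink $t$, we conclude that $\tilde N$ is clean for $S_{u''}$.

As in the proof of Proposition \ref{PropMoves}$(a)$, elimination of $u''$ therefore preserves the $\approx$-class. It also preserves the endomorphism algebra, because $\tilde N_{u''}$ can be recovered as the image of the matrix formed by the new arrows. Afterwards $u'$ and $o$ each have at least three arrows to $t$, the vertex $u'$ has kept its arrows from $s$, and $o$ is not a socle vertex. So the quiver is a framing, with $m_o=0$.
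\end{proof}

\begin{proposition}\label{PropShrink}
Let $L=\bigoplus L_i^j\in\rep(Q)$ be a model for pairwise distinct components $\cC_1,\ldots,\cC_n$, with $L_0^j\neq0$ for all $j$. Let $u$ be a top vertex of $L_0^1$ and a socle vertex of $L$. Then one of the following holds.
\begin{enumerate}
\item $L_0^1\cong S_u$ and $L_i^1=0$ for all $i\geq1$.
\item The components have a model whose endomorphism algebra has smaller dimension than $\End(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Form $C$ and $H$ for the vertex $u$. A Kerner bijection carries each $\cC_j$ to the component of a $C$-module $M^j$ with layers $(L_0^j,\ldots,L_w^j)$.

Suppose that $M^j\cong\tau_C^mZ$. The epimorphism $M^j\to L_0^j$ and \eqref{EqSim} give $m\leq0$. If $L_i^j$ is the last non-zero layer, then the inclusion $\tau_C^iL_i^j\to M^j$ gives $i\leq m$. So $m=0$, $L_0^j\cong Z$, and all other layers vanish. For $j=1$ this is $(a)$. We may thus assume that $M^1\notin\cZ$.

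For each $j$ with $M^j\notin\cZ$, choose enlargements $(L_i^j)'$ as in Lemma \ref{LemRefilter}, with $(L_0^j)'=L_0^j$. If $M^j\cong Z$, replace $M^j$ by the middle term of the Auslander-Reiten sequence starting in $Z$. This module lies in the same component but not in $\cZ$, and it is an enlargement $(L_0^j)'$ of $L_0^j$. In this case put $(L_i^j)':=0$ for $i\geq1$.

Now each $FM^j$ lies in the component corresponding to $\cC_j$ and has the layers $F((L_i^j)')$. Put $L':=\bigoplus(L_i^j)'$. By Lemmas \ref{LemValue} and \ref{LemReframe} there is a model with endomorphism algebra $\End(FL')$.

By \eqref{EqSim} we have $\Hom(L,L'/L)=0$, so restriction defines a linear map $\operatorname{res}\colon\End(L')\to\End(L)$. Its kernel consists of maps that factor through $L'/L\in\cZ$. Hence it is contained in the kernel of the surjection $\End(L')\to\End(FL')$. The inclusion is proper, since the composite
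\[L'\twoheadrightarrow(L_0^1)'=L_0^1\twoheadrightarrow S_u\hookrightarrow L\subseteq L'\]
factors through $Z$ and has non-zero restriction to $L$. Thus $\dim_k\End(FL')<\dim_k\End(L)$.
\end{proof}

\subsection{Transitivity}

Let $\Theta_n$ be the quiver with vertices $s,1,\ldots,n,t$, three arrows $s\to t$, and three arrows $s\to j$ and three arrows $j\to t$ for each $j$.

\begin{Theorem}\label{ThmMain}
Let $A$ be a wild algebra and let $\cC_1,\ldots,\cC_n\in\cR(A)$ be pairwise distinct, $n\geq1$.
\begin{enumerate}
\item There is a Kerner bijection $\kappa\colon\cR(A)\to\cR(k\Theta_n)$ with $S_j\in\kappa(\cC_j)$ for all $j$.
\item If $B$ is a wild algebra and $\cD_1,\ldots,\cD_n\in\cR(B)$ are pairwise distinct, then there is a Kerner bijection $\kappa\colon\cR(A)\to\cR(B)$ with $\kappa(\cC_j)=\cD_j$ for all $j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(a)$ By Proposition \ref{PropModel} the components have a model $L=\bigoplus L_i^j$. Choose it such that $E:=\End(L)$ has minimal dimension. Applying powers of $\tau^{-1}$ to the layered modules and renumbering their layers, we may assume that all $L_0^j$ are non-zero. Let $e_i^j\in E$ be the projection onto $L_i^j$. Then $L$ is a tight $E$-diagram. We replace it by a more convenient one.

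Let $J_1,\ldots,J_q$ be the indecomposable injective $E$-modules. Let $D^0$ be the $E$-diagram with vertices $1,\ldots,q$, carrying these modules, whose arrows $a\to b$ form a basis of the space of non-invertible $E$-linear maps $J_a\to J_b$. As $k$ is algebraically closed, the arrows and the projections span $\End_E(\bigoplus J_a)$. The injective cogenerator $\bigoplus J_a$ has the double centralizer property, so $D^0$ is tight.

Every arrow starting in $a$ annihilates the socle of the $E$-module $J_a$. Hence every vertex is a socle vertex of $D^0$. Long paths act as zero, so each of the non-zero summands $e_0^jD^0$ has a top vertex $u_j$. Now replace each arrow $g\colon J_a\to J_b$ by
\[J_a\twoheadrightarrow\im g\xleftarrow{\ 1\ }\im g\hookrightarrow J_b,\]
using two new vertices. The resulting diagram $D$ is acyclic and tight, and $u_j$ is still a socle vertex of $D$ and a top vertex of $e_0^jD$.

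By Theorem \ref{ThmTight} we have $L\sim D$, so $D$ is a model with endomorphism algebra $E$. We apply Proposition \ref{PropShrink} with each $j$ in the role of $1$. By minimality, $e_0^jD\cong S_{u_j}$ and $e_i^jD=0$ for $i\geq1$. The vertices $u_j$ are pairwise distinct, because the components are. Hence $E\cong k^n$, with primitive idempotents $e_0^1,\ldots,e_0^n$.

The representation $S_1\oplus\cdots\oplus S_n$ of the quiver with $n$ vertices and no arrows is another tight $E$-diagram, and $\Theta_n$ is a framing of it. By Theorem \ref{ThmTight} it is a model in which $S_j$ is the only non-zero layer belonging to $\cC_j$. This proves $(a)$.

$(b)$ Apply $(a)$ to both families and compose the first bijection with the inverse of the second.
\end{proof}

\section{Applications}

\subsection{Homogeneity of the category of regular modules}

Ringel \cite{Ri2} expresses the theorem of Crawley-Boevey and Kerner by saying that the module categories of any two wild algebras are almost equivalent. Such an equivalence can be prescribed on finitely many components. For a set $\cX$ of modules, let $[\cX]$ be the ideal of morphisms that factor through $\add\cX$.

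\begin{corollary}
In the situation of Theorem \ref{ThmMain}$(b)$ there are finite unions $\cX$ and $\cY$ of $\tau$-orbits of indecomposable regular modules and a $k$-linear equivalence
\[\reg A/[\cX]\longrightarrow\reg B/[\cY]\]
which commutes with $\tau$ on objects and maps $\cC_j\setminus\cX$ onto $\cD_j\setminus\cY$ for all $j$.
\end{corollary}

\begin{proof}
Each bijection of the three generating kinds is induced by an equivalence of this form; for the first kind this is Theorem \ref{ThmCK}. Such an equivalence remains one when finitely many corresponding orbits are added to $\cX$ and $\cY$. So these equivalences can be inverted and composed, and every Kerner bijection is induced by one of them.
\end{proof}

\subsection{Invariants of regular components}

\begin{corollary}
Let $A$ be a wild algebra. The group of Kerner bijections $\cR(A)\to\cR(A)$ is $n$-transitive for every $n$. The value of an invariant function on $\cR(A)^n$ depends only on which of its arguments coincide. In particular, invariant functions on $\cR(A)$ are constant.
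\end{corollary}

\begin{proof}
Take $B=A$ in Theorem \ref{ThmMain}$(b)$.
\end{proof}

The invariants compared in \cite{Bi1} can therefore be changed at will.

\begin{corollary}
Let $r\geq3$, let $\cC_1,\ldots,\cC_n$ be pairwise distinct regular components of a wild algebra $A$, and let $w_1,\ldots,w_n\in\NN_0$. There is a Kerner bijection $\kappa\colon\cR(A)\to\cR(\cK_r)$ with
\[\cW(\kappa(\cC_j))=w_j\qquad\text{and}\qquad-w_j\leq\rk(\kappa(\cC_j))\leq3-w_j\qquad\text{for all }j.\]
\end{corollary}

\begin{proof}
By the main theorem of \cite{Bi1} there are pairwise distinct $\cD_j\in\cR(\cK_r)$ with $\cW(\cD_j)=w_j$. The bounds for their quasi-ranks are proved in \cite[Section 1.3]{Bi1}. Now apply Theorem \ref{ThmMain}$(b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

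\bibitem{Ba} D. Baer, \emph{Wild hereditary Artin algebras and linear methods}, Manuscripta Math. \textbf{55} (1986), 69--82.

\bibitem{Bi1} D. Bissinger, \emph{Representations of regular trees and invariants of AR-components for generalized Kronecker quivers}, arXiv:1702.04206.

\bibitem{Bi2} D. Bissinger, \emph{Dimension vectors with the equal kernels property}, arXiv:2003.07175.

\bibitem{CK} W. Crawley-Boevey and O. Kerner, \emph{A functor between categories of regular modules for wild hereditary algebras}, Math. Ann. \textbf{298} (1994), 481--487.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem{Ho} M. Hoshino, \emph{Modules without self-extensions and Nakayama's conjecture}, Arch. Math. \textbf{43} (1984), 493--500.

\bibitem{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori Motives}, Springer, 2017.

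\bibitem{Ke1} O. Kerner, \emph{Tilting wild algebras}, J. London Math. Soc. \textbf{39} (1989), 29--47.

\bibitem{Ke2} O. Kerner, \emph{Stable components of wild tilted algebras}, J. Algebra \textbf{142} (1991), 37--57.

\bibitem{Ke3} O. Kerner, \emph{Exceptional components of wild hereditary algebras}, J. Algebra \textbf{152} (1992), 184--206.

\bibitem{Ke4} O. Kerner, \emph{Representations of wild quivers}, CMS Conf. Proc. \textbf{19} (1996), 65--107.

\bibitem{KL} O. Kerner and F. Lukas, \emph{Regular modules over wild hereditary algebras}, CMS Conf. Proc. \textbf{11} (1991), 191--208.

\bibitem{KT} O. Kerner and M. Takane, \emph{Universal filtrations for modules in perpendicular categories}, in: Algebras and Modules II, CMS Conf. Proc. \textbf{24} (1998).

\bibitem{Li} J. Liu, \emph{Widths of regular components for $n$-regular tree $T(n)$}, arXiv:2606.06964.

\bibitem{Ri1} C. M. Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. \textbf{161} (1978), 235--255.

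\bibitem{Ri2} C. M. Ringel, \emph{Some remarks concerning tilting modules and tilted algebras. Origin. Relevance. Future}, appendix to the Handbook of Tilting Theory, arXiv:math/0605712.

\bibitem{St} H. Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra \textbf{144} (1991), 43--66.

\bibitem{Un} L. Unger, \emph{On wild tilted algebras which are squids}, Arch. Math. \textbf{55} (1990), 542--550.

\bibitem{Wo} J. Worch, \emph{Categories of modules for elementary abelian $p$-groups and generalized Beilinson algebras}, J. London Math. Soc. \textbf{88} (2013), 649--668.

\end{thebibliography}

\end{document}
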